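\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem*{cor}{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Li}{Li}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Om}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\Nm}{\mathrm N}

\begin{document}

\title{Discarding newforms with complex multiplication in generalized Fermat equations}
\author{Claude}
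\date{Autonomous unpublished manuscript}
\subjclass[2020]{11D41, 11F80, 11G10, 11G15}

\begin{abstract}
Under Darmon's large image conjecture, and for $p$ large, no newform with complex multiplication is congruent to the Frey representation of a non-trivial primitive solution of $x^q+y^p+z^r=0$. We study this statement for $Ax^q+By^p+Cz^r=0$, without the conjecture. Beyond an effective bound independent of the coefficients, we exclude all CM fields but two. For power-free coefficients prime to $pqr$, we also exclude these two unless the equation has a trivial solution with that CM field. Here the bound is again uniform for at least half of the primes $p$, and is polynomial in the coefficients for the others. For the forms that remain we give a finite elimination criterion.
\end{abstract}

\maketitle

\section{Introduction}

Fix primes $q>r>2$. We consider the \emph{generalized Fermat equation}
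\begin{equation}\label{eq:GFE}
Ax^q+By^p+Cz^r=0,
\end{equation}
where $A,B,C$ are non-zero integers and $p\nmid 2qr$ is a varying prime. A solution $(a,b,c)\in\Z^3$ is \emph{primitive} if $Aa$, $Bb$, $Cc$ are pairwise coprime, and \emph{trivial} if $abc=0$.

Darmon's program \cite{Da} approaches \eqref{eq:GFE} by the modular method. Let $K=\Q(\zeta_q)^+\cdot\Q(\zeta_r)^+$, and let $\fp\mid p$ be a prime of $K$. For $t\in\Q\setminus\{0,1\}$, the hypergeometric motive $\mathcal H((\frac1r,-\frac1r),(\frac1q,-\frac1q)\,|\,t)$ gives a representation
\[
\rho_\fp:G_K=\Gal(\overline\Q/K)\longrightarrow \mathrm{GL}_2(K_\fp).
\]
Following Golfieri Madriaga and Pacetti \cite{GP}, the Frey representation of a non-trivial primitive solution is the one with $t=-Aa^q/(Cc^r)$. The last step of the method is to show that its reduction $\rb_\fp$ matches no Hilbert newform in a certain list. Forms with complex multiplication (CM) are a basic obstacle. Trivial solutions with $a=0$, respectively $c=0$, produce forms with CM by $K(\zeta_q)$, respectively $K(\zeta_r)$, and these pass every local test (see \cite{PV}).

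\begin{question}
For $p$ large, can a non-trivial primitive solution of \eqref{eq:GFE} satisfy $\rb_\fp\simeq\rb_f$ for a CM newform $f$?
\end{question}

Here $f$ is a Hilbert newform over $K$ of any weight and level. We write $\rb_f$ for its reduction at a chosen prime above $p$, and we compare semisimplifications over $\overline\F_p$.

For $A=B=C=1$, Cazorla Garc\'ia, Pacetti and Villagra Torcomian \cite[Theorem A]{CPV} show that the answer is no, assuming Darmon's large image conjecture \cite[Conjecture 4.1]{Da}. That conjecture is the analogue of Serre's uniformity problem for abelian varieties with real multiplication. For the same coefficients and $(q,r)=(5,3)$, the possible CM fields had been found in \cite{PV} by computing the newforms.

Chiba \cite[\S1.3]{Ch} reports that on 15 December 2026 OpenAI released a formal proof of Beal's conjecture. We have not seen that proof and do not use it. It would make the Question void for $A=B=C=1$, but Beal's conjecture does not cover general coefficients. In fact, for every $p$, every $t\in\Q\setminus\{0,1\}$ comes from the solution $(1,1,1)$ of some equation \eqref{eq:GFE}. So a result uniform in the coefficients cannot be made void by a non-existence theorem.

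Our main result is unconditional.

\begin{main}\label{thm:A}
There is an effective constant $\kappa=\kappa(q,r)$ with the following property. Let $p>2^\kappa$, let $A,B,C$ be arbitrary, and let $(a,b,c)$ be a non-trivial primitive solution of \eqref{eq:GFE}. Suppose that $\rb_\fp\simeq\rb_f$, where $f$ has CM by $M$.
\begin{enumerate}
\item Either $M=K(\zeta_q)$ or $M=K(\zeta_r)$. Moreover, $p\mid v_\ell(B)$ for all primes $\ell\nmid pqr$.
\item Assume that $\Nm\fp\not\equiv\pm1\pmod{qr}$, or that $p>(2|AC|)^\kappa$. If $M=K(\zeta_q)$, then $r\mid v_\ell(C)$ for all $\ell\nmid pqr$. If $M=K(\zeta_r)$, then $q\mid v_\ell(A)$ for all $\ell\nmid pqr$.
\end{enumerate}
\end{main}

The condition $\Nm\fp\not\equiv\pm1\pmod{qr}$ says that the orders of $p$ modulo $q$ and modulo $r$ have different $2$-adic valuations. It holds for a set of primes of density at least $1/2$.

Equation \eqref{eq:GFE} has a primitive solution with $a=0$ exactly when $|BC|=1$, and one with $c=0$ exactly when $|AB|=1$. Theorem~\ref{thm:A} therefore shows that trivial solutions are the only source of CM obstructions.

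\begin{cor}
Let $A,B,C$ be prime to $pqr$ and free of $q$-th, $p$-th and $r$-th powers respectively. Suppose that \eqref{eq:GFE} has no primitive solution with $ac=0$. If $p>2^\kappa$ satisfies one of the two conditions in \textup{(2)}, then $\rb_\fp\not\simeq\rb_f$ for every non-trivial primitive solution and every CM newform $f$.
\end{cor}

We next give a way to discard the remaining forms, including those attached to trivial solutions. Call a prime $\ell\equiv-1\pmod{pqr}$ \emph{auxiliary} if, for each parameter $t\in\{2,\dots,\ell-1\}$, there is a prime $\lambda\mid\ell$ of $K$ with $\operatorname{tr}\rb_\fp(\Frob_\lambda)\ne0$. This is a condition on finitely many curves over $\F_\ell$, and it does not involve $A,B,C$.

Put $E=\Q(\zeta_{pqr})$. Let $f$ have CM by $M=K(\zeta_q)$ or $K(\zeta_r)$, and let $\chi_f$ be the ratio of the two characters of $\rb_f|_{G_M}$. Let $H_f\subset H^1(G_E,\chi_f)$ be the space of classes unramified outside $pqrABC$. It is finite-dimensional, and class field theory computes it. A non-empty set $\mathcal L$ of primes \emph{detects} $f$ if no non-zero class of $H_f$ is locally trivial at all places above $\mathcal L$.

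\begin{main}\label{thm:B}
Let $p>(2|ABC|)^\kappa$, and let $f$ have CM by $K(\zeta_q)$ or $K(\zeta_r)$. If some set of auxiliary primes detects $f$, then $\rb_\fp\not\simeq\rb_f$ for every non-trivial primitive solution of \eqref{eq:GFE}.
\end{main}

Under the Riemann hypothesis for Dedekind zeta functions (GRH), no cohomology is needed.

\begin{main}\label{thm:C}
Assume GRH and let $p>(2|ABC|)^\kappa$. Suppose that at least $4/5$ of the primes $\ell\le p^{15}$ with $\ell\equiv-1\pmod{pqr}$ are auxiliary. Then $\rb_\fp\not\simeq\rb_f$ for every non-trivial primitive solution of \eqref{eq:GFE} and every CM newform $f$.
\end{main}

These two results are criteria, and they fall short of answering the Question for equations with trivial solutions. We have not proved that auxiliary primes exist, nor run the criteria in any example. As a heuristic only, a given $t$ should fail the test at $\ell$ with probability about $\min(p,\sqrt\ell)^{-[K:\Q]}$. This suggests that the hypothesis of Theorem~\ref{thm:C} holds for all large $p$ once $[K:\Q]\ge16$.

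Theorem~\ref{thm:A} rests on a description of the small residual images that is uniform in $t$ (Theorem~\ref{thm:images}). Its proof adapts the method of isogeny signatures \cite{Mo,LV}, which was used for the irreducibility of Frey representations in \cite{BCDF}. The additional point is that the rationality of $t$ forces $M/\Q$ to be abelian.

Theorems~\ref{thm:B} and~\ref{thm:C} use a second abelian variety, attached to the triangle group $(q,p,r)$ as in \cite{CW}. As in \cite{DG}, its bad primes do not depend on the solution. The key step is that it does not split (Theorem~\ref{thm:key}), which we prove with a commutator argument in the style of \cite{GZ,GL}. The use of auxiliary primes goes back to Sophie Germain and, in the modular method, to Kraus \cite{Kr}.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} introduces the two families of abelian varieties. Sections~\ref{sec:images} and~\ref{sec:key} contain the two key results. The main theorems are deduced in Section~\ref{sec:proofs}. Throughout, $\kappa$ is enlarged when needed, and all implied constants depend only on $q$ and $r$.

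\section{Preliminaries}\label{sec:prelim}

\subsection{Hypergeometric motives}
Let $(N,\nu)$ be $(qr,0)$ or $(pqr,1/p)$, and set
\[
\mu_1=\tfrac1r-\tfrac1q-\nu,\qquad \mu_2=-\tfrac1r-\tfrac1q+\nu,\qquad
\mu_3=\tfrac1r+\tfrac1q+\nu,\qquad \mu_4=-\tfrac1r+\tfrac1q-\nu.
\]
Consider the Euler curve
\[
y^N=x^{N\mu_1}(1-x)^{N\mu_2}(1-tx)^{N\mu_3}\,t^{-N/q}(1-t)^{-N\nu}.
\]
For $N=qr$ this is the curve of \cite[\S2.1]{CPV}. The new part $J_N$ of its Jacobian is a polarized abelian scheme of dimension $\varphi(N)$ over $U=\Spec\Z[\frac1N,t,\frac1{t(1-t)}]$. In particular, its fibre $J_{N,t}$ at a rational $t$ is defined over $\Q$. After adjoining $\zeta_N$ it carries an action of $\Z[\zeta_N]$. On this ring the Galois action is the natural one, and the Rosati involution is complex conjugation.

We use the following classical facts (see \cite{DM,CW,GPR}).

\begin{enumerate}[label=(H\arabic*)]
\item For a prime $\fl$ of $\Q(\zeta_N)$, the Tate module $T_\fl J_N$ has rank $2$ over $\Om_\fl$. The local monodromies $\gamma_0,\gamma_1,\gamma_\infty$ have determinant $1$ and product $1$. The orders of $\gamma_0$ and $\gamma_\infty$ are $q$ and $r$, and their traces are the same for both values of $N$. The element $\gamma_1$ is unipotent if $N=qr$, and has order $p$ if $N=pqr$.

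\item For $k$ prime to $N$, let $m_i$ be the fractional part of $k\mu_i$. The regular differentials of the form $h(x)\,dx/y^k$ form a space of dimension $m_1+m_2+m_3+m_4-1$. We call $k$ \emph{mixed} if this dimension is $1$. The space is then spanned by
\[
\omega_k=t^{k/q}(1-t)^{k\nu}\,x^{-m_1}(1-x)^{-m_2}(1-tx)^{-m_3}\,dx.
\]
The coordinates of $\omega_k$ in a horizontal basis are $t^{k/q}(1-t)^{k\nu}$ times solutions of the differential equation of ${}_2F_1(m_3,1-m_1;2-m_1-m_2;t)$.
\end{enumerate}

If $N=qr$, then $\mu_4=-\mu_1$ and $\mu_3=-\mu_2$, so every $k$ is mixed. Suppose that $N=pqr$ and $p>qr$. The numbers $k(\pm\frac1q\pm\frac1r)$ are at distance at least $1/(qr)$ from $\Z$. Hence $k$ is mixed whenever $k/p$ is within $1/(qr)$ of $\Z$. So at least $\varphi(N)/(qr)$ classes $k$ are mixed.

Let $K_N$ be the compositum of the fields $\Q(\zeta_l)^+$ for the primes $l\mid N$. Thus $K_{qr}=K$.

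\begin{lemma}\label{lem:rigid}
The geometric monodromy of $J_N[\fl]$ is absolutely irreducible, and $\gamma_1$ is not scalar modulo $\fl$. The projective geometric monodromy of $T_\fl J_N$ extends uniquely to
\[
\varrho_{N,\fl}:\pi_1(U_{K_N})\to\mathrm{PGL}_2(\Om_\fl).
\]
Uniqueness also holds modulo $\fl$ and over extensions of $K_N$. In particular, over $\Q(\zeta_N)$ this map is the projectivization of $T_\fl J_N$.
\end{lemma}

\begin{proof}
Any product of one eigenvalue of each $\gamma_s$ is a primitive $N$-th root of unity $\xi$. Since $1-\xi$ is a unit, there is no common eigenvector modulo $\fl$. This proves the first two assertions.

A matrix commuting with $\gamma_0$ and $\gamma_\infty$ up to scalars commutes with them up to sign. As their orders are odd, it commutes with them exactly, so it is scalar. This gives uniqueness.

An element $g\in\pi_1(U_{K_N})$ sends $\gamma_s$ to a conjugate of a power $\gamma_s^n$, where $n\equiv\pm1$ modulo each prime dividing $N$. So conjugation by $g$ preserves the three traces, which determine the geometric representation. We define $\varrho_{N,\fl}(g)$ as the class of an intertwining matrix. It lies in $\mathrm{PGL}_2(\Om_\fl)$ by residual irreducibility.
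\end{proof}

Put $F=\Q(\zeta_{qr})$. The representation $\rho_\fp$ comes from an abelian variety with real multiplication by $K$. It is the specialization at $t$ of a representation of $G_{K(t)}$ whose geometric monodromy is that of $T_{\fp'}J_{qr}$, for a prime $\fp'\mid p$ of $F$ \cite[\S\S2.1--2.3]{PV}. By Lemma~\ref{lem:rigid}, its projectivization $\mathbb P\rho_\fp$ is the specialization of $\varrho_{qr,\fp'}$.

Let $\fP$ be the prime of $E$ above $\fp'$. The three traces for $J_{qr}$ and $J_{pqr}$ agree modulo $\fP$. Hence the lemma also gives
\begin{equation}\label{eq:cong}
\mathbb P\bigl(J_{pqr,t}[\fP]\bigr)\simeq\mathbb P\rb_\fp|_{G_E}.
\end{equation}

\subsection{Specializations}
Put $\tau_0=t$, $\tau_1=1-t$ and $\tau_\infty=1/t$. We say that $t\in\Q\setminus\{0,1\}$ \emph{meets $s$ at $\ell$} if $v_\ell(\tau_s)>0$. The next lemma is standard (compare \cite{Be}).

\begin{lemma}\label{lem:special}
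Let $\ell\nmid N$ be a prime, let $\lambda\mid\ell$ be a prime of $K_N$, and let $\fl\nmid\ell$. Let $\varrho$ be the specialization of $\varrho_{N,\fl}$ at $t$.
\begin{enumerate}
\item If $t$ meets none of $0,1,\infty$ at $\ell$, then $J_{N,t}$ has good reduction at $\ell$. The conjugacy class of $\varrho(\Frob_\lambda)$ depends only on $t\bmod\ell$.
\item Suppose that $t$ meets $s$ at $\ell$. In a suitable basis, inertia at $\ell$ acts on $T_\fl J_{N,t}$ with image the closed group generated by $\gamma_s^{v_\ell(\tau_s)}$, and $\varrho(\Frob_\lambda)$ conjugates $\gamma_s$ to $\gamma_s^{\Nm\lambda}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\varrho_{N,\fl}$ is unramified on $U_{\Om_\lambda}$, since this holds after the \'etale base change adjoining $\zeta_N$. This gives (1). By Abhyankar's lemma, the finite \'etale covers of $\Om_\lambda[[\tau_s]][1/\tau_s]$ are split by unramified extensions of $\Om_\lambda$ and by roots of $\tau_s$ of order prime to $\ell$. Specializing $\tau_s$ gives (2).
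\end{proof}

By the criteria for good and semistable reduction \cite{ST,Gr}, we obtain two consequences. First, for $\ell\nmid qr$ the variety $J_{qr,t}$ is semistable over $\Q_\ell(\ell^{1/qr})$, with good reduction unless $t$ meets $1$ at $\ell$. Second, if $t$ comes from a primitive solution, then $J_{qr,t}$ is semistable outside $qrAC$, and $J_{pqr,t}$ has good reduction outside $pqrABC$.

We shall also use the following remark, in which $l$ is a prime and the $d_i$ are integers:
\begin{equation}\label{eq:digits}
\text{if all }|d_i|<l-1\text{ and }l^n-1\text{ divides }\sum_{i=0}^{n-1}d_il^i,\text{ then all }d_i=0.
\end{equation}
Indeed, the sum is smaller than $l^n-1$ in absolute value, so it vanishes. Its first non-zero digit would then be divisible by $l$.

\section{Residual images of the Frey motive}\label{sec:images}

\begin{thm}\label{thm:images}
There is an effective constant $p_0(q,r)$ such that, for all $p>p_0$ and all $t\in\Q\setminus\{0,1\}$, one of the following holds over $\overline\F_p$.
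\begin{enumerate}[label=\textup{(\alph*)}]
\item The image of $\rb_\fp$ contains a conjugate of $\mathrm{SL}_2(\F_p)$.
\item $\rb_\fp$ is reducible, and one of the ratios of its two characters is the cyclotomic character times a character of order $O(1)$.
\item $\rb_\fp$ is irreducible and induced from $K(\zeta_q)$ or $K(\zeta_r)$.
\end{enumerate}
If $\rb_\fp^{\,\mathrm{ss}}$ is induced from a quadratic extension $M/K$, then \textup{(c)} holds, $M$ is one of these two fields, and the ratio of the two characters of $G_M$ has order greater than $5$.
\end{thm}

\begin{proof}
Write $J=J_{qr,t}$ and assume $p>5qr+1$. Fix an embedding $\overline\Q\to\overline\Q_p$ inducing $\fp'$. Congruences between algebraic numbers refer to it.

\medskip
\noindent\textbf{Claim 1:} Let $\phi_1,\phi_2$ be the characters of an inertia group above $p$ on $(J[\fp']\otimes\overline\F_p)^{\mathrm{ss}}$. For a fundamental character $\psi$ of some level $n$, we have $(\phi_1/\phi_2)^{qr}=\psi^{\sum_{i<n}\epsilon_ip^i}$, where the $\epsilon_i$ are odd and $|\epsilon_i|\le qr$.

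\smallskip
\noindent\textit{Proof of Claim 1.}
The variety $J$ is semistable over a tame extension with ramification index $qr$. There $J[p]$ is an extension of an unramified module by a finite flat one. Raynaud's theorem \cite[Corollaire 3.4.4]{Ra} gives $\phi_j^{qr}=\psi^{\sum n_{ij}p^i}$ with $0\le n_{ij}\le qr$.

Since every $k$ is mixed, $\det T_{\fp'}J$ has all its Hodge--Tate weights equal to $1$. Being semistable over the same extension, it is cyclotomic on inertia there. By \eqref{eq:digits} we get $n_{i1}+n_{i2}=qr$. So $\epsilon_i=n_{i1}-n_{i2}$ is odd, which proves the claim.

\medskip
By \eqref{eq:digits}, the order of $\phi_1/\phi_2$ exceeds $5$. By Dickson's classification, either (a) holds, or $\rb_\fp$ is reducible, or it is induced from a quadratic extension. In the reducible case put $M=K$. If $\rb_\fp^{\,\mathrm{ss}}$ is induced from a quadratic extension, call that extension $M$. These cases are exclusive, because the characters of a reducible induced representation have ratio of order $2$. In both cases let $\chi$ be the ratio of the two characters of $G_M$.

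Suppose that $M\ne K$. Then the projective image is dihedral, of order prime to $p$, with cyclic part $\chi(G_M)$. Inertia groups above $p$ have cyclic image of order greater than $2$. By Lemma~\ref{lem:special}, those above $\ell\nmid pqr$ have image of odd order. All these images lie in the cyclic part, so $M/K$ is unramified at the finite primes not dividing $qr$.

Let $\Omega$ be the compositum of all quadratic extensions of $K$ with this property. It is a finite Galois extension of $\Q$ that depends only on $q$ and $r$, and it contains $F$ and $M$. Put $G=\Gal(\Omega/\Q)$.

The variety $J$ is semistable over $\Q(J[12])$ \cite[Proposition 4.7]{Gr}. Hence $\chi^e$ is unramified outside $p$, where
\[
e=2qr\cdot\#\mathrm{GL}_{2\varphi(qr)}(\Z/12\Z).
\]
At a prime $w\mid p$ of $M$, the restriction of $\chi$ to inertia equals its own $\Nm w$-th power. By \eqref{eq:digits}, the digits $\epsilon_i$ are periodic, with period dividing the residue degree of $w$. Class field theory therefore gives odd integers $\epsilon(\sigma)$ with $|\epsilon(\sigma)|\le qr$, indexed by the embeddings $\sigma$ of $M$, such that
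\begin{equation}\label{eq:cft}
\chi^e((\alpha))\equiv\prod_\sigma\sigma(\alpha)^{\epsilon(\sigma)e/(qr)}\qquad\text{for }\alpha\in M^\times\text{ prime to }p.
\end{equation}
View $\epsilon$ as a function on $G$. If $M\neq K$, the non-trivial automorphism of $M/K$ inverts $\chi$. Using \eqref{eq:digits} again, for $g\in G$ and $g'\in\Gal(\Omega/K)$ we obtain
\begin{equation}\label{eq:sign}
\epsilon(gg')=\epsilon(g)\ \text{ if $g'$ fixes $M$},\qquad \epsilon(gg')=-\epsilon(g)\ \text{ otherwise}.
\end{equation}
For $\alpha\in\Omega^\times$ write $\alpha^\Theta=\prod_{g\in G}g(\alpha)^{\epsilon(g)e/(qr)}$.

\medskip
\noindent\textbf{Claim 2:} The field $M$ is abelian over $\Q$.

\smallskip
\noindent\textit{Proof of Claim 2.}
Fix a prime $\ell$ that splits completely in $\Omega$, and a prime $\Lambda\mid\ell$ of $\Omega$. Write $\Lambda^h=(\beta)$, where $h$ is the class number of $\Omega$. These choices depend only on $q$ and $r$, and we assume $p>\ell$. Let $\phi$ be a Frobenius element at $\Lambda$ that fixes $\ell^{1/qr}$. Let $u$ be a ratio of its two eigenvalues on $T_{\fp'}J$.

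If $t$ meets $1$ at $\ell$, then Lemma~\ref{lem:special} gives $u=\ell^{\pm1}$, and the same holds for every conjugate of $\phi$ in $G_\Q$. Otherwise $\phi$ acts as the Frobenius of an abelian variety over $\F_\ell$. Its $F$-linear characteristic polynomial $P$ lies in $\Om_F[X]$, and its roots are Weil $\ell$-numbers. Since $J$ is defined over $\Q$, each $\sigma\in G_\Q$ acts semilinearly on $V_pJ$, so $\sigma\phi\sigma^{-1}$ has characteristic polynomial $\sigma(P)$.

In both cases $u$ lies in a finite set independent of $t$ and $p$, and the eigenvalues of $\sigma\phi\sigma^{-1}$ have ratio $\sigma(u)^{\pm1}$. Applying \eqref{eq:cft} to $\Nm_{\Omega/M}(\sigma\beta)$ gives
\[
\sigma(u)^{\pm eh}\equiv(\sigma\beta)^\Theta.
\]
Both sides lie in a computable finite set that depends only on $q$ and $r$. So these congruences are equalities when $p>p_0$. Inverting $u$ if necessary, we get
\begin{equation}\label{eq:equal}
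u^{eh}=\beta^\Theta,\qquad (\sigma\beta)^\Theta=\sigma(\beta^\Theta)^{\pm1}.
\end{equation}
Comparing valuations at $\sigma g\Lambda$ gives $\epsilon(\sigma g\sigma^{-1})=\pm\epsilon(g)$, with a sign that depends only on $\sigma$. Taking $g=1$ shows that the sign is $+$, because $\epsilon(1)\ne0$.

The commutator $g'=g^{-1}\sigma g\sigma^{-1}$ lies in $\Gal(\Omega/K)$ and satisfies $\epsilon(gg')=\epsilon(g)\neq0$. By \eqref{eq:sign} it fixes $M$. This proves the claim.

\medskip
Thus $M$ is abelian over $\Q$, unramified outside $qr$, and tame at $q$ and $r$. So $M\subset F$. As $F/K$ is biquadratic, $M$ is one of $K$, $F^+$, $K(\zeta_q)$ and $K(\zeta_r)$.

Suppose that $M$ is totally real. Then $\beta^\Theta$ is real and is not a unit, so $|u|\ne1$ by \eqref{eq:equal}. Hence $u=\ell^{\pm1}$, and \eqref{eq:equal} shows that $\epsilon$ is constant, equal to $\pm qr$. By \eqref{eq:sign} we have $M=K$. Moreover, the quotient of $\chi^{\pm1}$ by the cyclotomic character has everywhere unramified $e$-th power. This is case (b). The other two fields give case (c).
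\end{proof}

\section{Endomorphisms of the motive with three exponents}\label{sec:key}

In this section $N=pqr$, $d=[E:\Q]$ and $J=J_{N,t}$, where $t$ comes from a non-trivial primitive solution $(a,b,c)$.

\begin{thm}\label{thm:key}
Let $p>(2|ABC|)^\kappa$. Suppose that $\rb_\fp\simeq\rb_f$ for a CM newform $f$, and that some prime $\ell>N$ divides $abc$. Then $V_\fl J$ is an absolutely irreducible representation of $G_E$ for every $\fl$.
\end{thm}

\begin{proof}
Let $\mathcal E$ be the algebra of elements of $\End^0(J/E)$ that commute with the action of $E$. By Faltings' theorem \cite{Fa}, $V_\fl J$ is semisimple with commutant $\mathcal E\otimes_EE_\fl$. So we must show that $\mathcal E=E$. Suppose not.

The action of $\mathcal E$ on the line spanned by $\omega_k$, for a mixed $k$, shows that $\mathcal E$ has a quotient of dimension one over $E$. So $\mathcal E$ is neither a quadratic field extension of $E$ nor a quaternion algebra over $E$. Hence $\mathcal E=E\times E$. Let $\pi$ be one of its two non-trivial idempotents. By positivity, the Rosati involution $\dagger$ fixes $\pi$.

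\medskip
\noindent\textbf{Claim 1:} Let $D=(2qr)^3|ABC|$. Then $D\pi\in\End(J)$.

\smallskip
\noindent\textit{Proof of Claim 1.}
The idempotent $\pi$ splits $J$, up to isogeny, into two abelian varieties with CM by $E$. Their CM types differ, because some $k$ is mixed. Let $\fl\mid l$, and let $\xi=\psi_1/\psi_2$ be the ratio of their $\fl$-adic characters. For $g\in G_E$ we have $g-\psi_2(g)=(\psi_1(g)-\psi_2(g))\pi$ on $V_\fl J$. Thus $(\xi(g)-1)\pi$ preserves $T_\fl J$.

By the theory of complex multiplication \cite[\S7]{ST}, the value of $\xi$ at a local unit $x\in(\Om_E\otimes\Z_l)^\times$ is
\[
\xi(x)=\varepsilon(x)\prod_{\sigma\in\Gal(E/\Q)}\sigma(x)^{n_\sigma}.
\]
Here the $n_\sigma\in\{0,\pm1\}$ are not all zero, and $\varepsilon(x)^{2N}=1$. Moreover $\varepsilon=1$ if $J$ has good reduction at $l$. We distinguish three cases.

If $l\nmid 2NABC$, then $\xi$ is non-trivial modulo $\fl$ by \eqref{eq:digits}. So $\pi$ preserves $T_\fl J$.

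Let $l=p$. By Theorem~\ref{thm:images}, the projective image of $\rb_\fp$ is non-abelian and of order prime to $p$. As $E/K$ is abelian, \eqref{eq:cong} shows that some element of $G_E$ has distinct eigenvalues on $J[\fP]$. Since $J$ is defined over $\Q$, the same holds at every $\fl\mid p$. Again $\pi$ preserves $T_\fl J$.

Finally let $l\mid 2qrABC$. If $n_{\sigma_0}\ne0$, then
\[
\sum_{y^N=1}\sigma_0(y)^{-1}\sum_\sigma n_\sigma\sigma(y)=\pm N.
\]
So for some $N$-th root of unity $y$, the sum $S=\sum n_\sigma\sigma(y)$ divides $N$ in $\Om_\fl$. For $x=\exp(2ly)^{2N}$ we have $\xi(x)=\exp(4NlS)$. Hence $4N^2l\,\pi$ preserves $T_\fl J$. As $l\ne p$, the number $4N^2l$ divides $D$ in $\Z_l$. This proves the claim.

\medskip
Since $\ell\nmid ABC$, the parameter $t$ meets some $s\in\{0,1,\infty\}$ at $\ell$, and $v_\ell(\tau_s)$ is a multiple of the order $m\in\{q,p,r\}$ of $\gamma_s$. Let $W$ be the ring of Witt vectors of $\overline\F_\ell$, embed $\Om_E$ in $W$, and put $R=W[[z]]$. Pull $J_N$ back to $R[1/z]$ by setting $\tau_s=z^m$.

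Its Tate modules are unramified along $z=0$. It therefore extends to an abelian scheme over the complement of the closed point of $\Spec R$. Since $R$ is regular and $\ell$ is not in the square of its maximal ideal, it extends further to an abelian scheme $\mathcal J$ over $R$ \cite[Corollary 4]{VZ}. The polarization and the $\Om_E$-action extend because $R$ is normal. The variety $J$ is the fibre at some $z_0\in\ell W$, and $z_0\neq0$ because $abc\ne0$. Let $\overline J$ be the closed fibre of $\mathcal J$.

The automorphism $z\mapsto\zeta_mz$ lifts to $\mathcal J$, first over $R[1/z]$ and then over $R$. It induces an automorphism $\gamma$ of the fibre at $z=0$, and hence of $\overline J$. This automorphism commutes with $\Om_E$, preserves the polarization, and acts on Tate modules as a generator of the local monodromy. So
\[
\gamma=\zeta\pi'+\zeta^{-1}(1-\pi'),
\]
where $\zeta\in\Om_E$ is a primitive $m$-th root of unity and $\pi'\in\End^0(\overline J)$ is an idempotent of rank one over $E$. As before, $\pi'^\dagger=\pi'$. We also view $\pi$ in $\End^0(\overline J)$.

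\medskip
\noindent\textbf{Claim 2:} The idempotents $\pi$ and $\pi'$ commute.

\smallskip
\noindent\textit{Proof of Claim 2.}
Suppose that $\delta=\pi\pi'-\pi'\pi$ is non-zero. It is $E$-linear of trace zero, so $\delta^2=-\det_E\delta$ lies in $E$. Since $\delta^\dagger=-\delta$, we have $\delta^2=-\delta\delta^\dagger\neq0$.

In the operator norm defined by $\dagger$, the idempotents $\pi$ and $\pi'$ have norm $1$. So every conjugate of $\delta^2$ has absolute value at most $4$. By Claim 1, the commutator $[D\pi,\gamma]=D(\zeta-\zeta^{-1})\delta$ is an endomorphism of $\overline J$. Its square $w$ is thus a non-zero element of $\Om_E$ with $|\Nm w|\le(16D^2)^d$.

The Lie algebra of $\overline J$ is a sum of eigenspaces, indexed by the $d$ homomorphisms $\Om_E\to\overline\F_\ell$. At least $d/(qr)$ of these are lines. A commutator of $\Om_E$-linear endomorphisms acts as zero on such a line, so the corresponding homomorphisms kill $w$. Hence $\ell^{d/(qr)}\le|\Nm w|$, and therefore $\ell\le(4D)^{2qr}$. For $\kappa$ large this contradicts $\ell>p>(2|ABC|)^\kappa$. The claim follows.

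\medskip
Consequently $\pi'\in\{\pi,1-\pi\}$, so $\gamma$ is the reduction of an element of $\End^0(J)$. Fix a mixed $k$, and let $H$ be the corresponding rank two summand of $H^1_{\mathrm{dR}}(\mathcal J/R)$.

The fibres of $H$ at $0$ and at $z_0$ are both identified with a summand of the crystalline cohomology of $\overline J$, compatibly with endomorphisms. The resulting isomorphism between them is parallel transport for the Gauss--Manin connection \cite{BO}. Let $\eta_1,\eta_2$ be the horizontal sections through two independent eigenvectors of $\gamma$ at $z=0$, and write
\[
\omega_k=y_1(z)\eta_1+y_2(z)\eta_2.
\]
As $\gamma$ lifts to $\End^0(J)$, it preserves the Hodge line at $z_0$. Thus $y_1(z_0)y_2(z_0)=0$. The next claim gives the desired contradiction.

\medskip
\noindent\textbf{Claim 3:} Both $y_1(z_0)$ and $y_2(z_0)$ are non-zero.

\smallskip
\noindent\textit{Proof of Claim 3.}
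Neither $y_i$ is identically zero, since otherwise the Hodge line would be horizontal and the monodromy would be reducible. The substitution $z\mapsto\zeta_mz$ fixes $\omega_k$ and multiplies each $\eta_i$ by a scalar, so each $y_i$ is an eigenfunction for it.

By (H2), each $y_i$ therefore comes from one of the two standard local solutions of Gauss' equation at $s$. That is, it is a non-zero constant times
\[
z^n(1-z^m)^{\rho}\,{}_2F_1(a',b';c';z^m),\qquad n\in\Z,\quad \rho,a',b',c'\in\tfrac1N\Z.
\]
The exponent differences of the equation have the form $\pm(1-m_i-m_j)$, so $0<c'<2$.

Since $a',b'\in\Z_\ell$, the Pochhammer symbols $(a')_j$ and $(b')_j$ are divisible by $j!$ in $\Z_\ell$. The numbers $N(c'+i)$, for $0\le i<j$, are positive integers smaller than $N(j+1)$. Counting their multiples of each power of $\ell$ gives
\[
v_\ell((c')_j)\le v_\ell(j!)+\log_\ell\bigl(N(j+1)\bigr)<v_\ell(j!)+j+1.
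\]
As $v_\ell(z_0^m)\ge3$, the term of index $j\geq 1$ of the hypergeometric series has valuation greater than $2j-1$ at $z_0$. So the value of the series is a unit. Since $z_0\ne0$, the claim follows.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Theorem~\ref{thm:images} gives the two possibilities for $M$. If $\ell\nmid pqr$ and $p\nmid v_\ell(B)$, then Lemmas~\ref{lem:rigid} and~\ref{lem:special} give an element of order $p$ in the projective image. This is impossible, so (1) holds.

For (2) we treat $M=K(\zeta_q)$. The other case is identical, with the roles of $(q,A)$ and $(r,C)$ exchanged. We keep the notation $\chi,e,\beta,\Theta$ from the proof of Theorem~\ref{thm:images}. Suppose that $r\nmid v_{\ell_0}(C)$ for some prime $\ell_0\nmid pqr$. By Lemma~\ref{lem:special}, $\chi$ has order $r$ on the inertia groups above $\ell_0$.

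\smallskip
\noindent\textit{First case: $\Nm\fp\not\equiv\pm1\pmod{qr}$.}
The group $\chi(G_M)$ is a cyclic subgroup of $\mathrm{PGL}_2(\F_\fp)$ of order prime to $p$. So its order divides $\Nm\fp-\delta$ for some $\delta=\pm1$. In particular $\Nm\fp\equiv\delta\pmod r$.

The number $y=\beta^\Theta$ lies in $M$, is not a unit, and satisfies $\overline y=y^{-1}$ by \eqref{eq:sign}. It belongs to a finite set that depends only on $q$ and $r$, so $y\not\equiv y^{-1}$ when $p>2^\kappa$. It reduces to a value of $\chi$, whence $y^{\Nm\fp}\equiv y^\delta$.

On the other hand, $y^{\Nm\fp}$ is congruent to $y$ or to $\overline y$ according as $\Nm\fp\equiv1$ or $-1\pmod q$. Thus $\Nm\fp\equiv\delta\pmod{qr}$, a contradiction.

\smallskip
\noindent\textit{Second case: $p>(2|AC|)^\kappa$.}
Now $p\nmid AC$, so $J_{qr,t}$ is semistable at $p$. Claim 1 of Section~\ref{sec:images} then holds with $1$ in place of $qr$.

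Let $\fm$ be a power of $qr$ such that, at the primes of $M$ above $qr$, every local unit congruent to $1$ modulo $\fm$ is an $e$-th power. Let $n$ be the product of the primes that divide $AC$ but not $qr$. For $\alpha\equiv1\pmod\fm$ prime to $pn$, class field theory gives
\begin{equation}\label{eq:eta}
\chi((\alpha))\equiv\eta(\alpha)\,\alpha^\theta,\qquad \theta=\sum_{\sigma\in\Gal(M/\Q)}\pm\sigma.
\end{equation}
Here complex conjugation changes the sign of $\theta$. The character $\eta$ of $(\Om_M/n)^\times$ has order dividing $qr$, and its components above $\ell_0$ have order $r$.

If $\alpha$ is moreover a unit, then $\alpha^\theta$ is a root of unity congruent to $1$ modulo $qr$. So $\alpha^\theta=1$, and hence $\eta(\alpha)=1$. Therefore $\eta$ cuts out an extension $M'$ of degree at most $qr$ of the ray class field $M_\fm$.

Let $L$ be the Galois closure of $FM'(\sqrt n)$ over $\Q$. It has degree $O(1)$ and discriminant at most $(2|AC|)^{O(1)}$ in absolute value. Choose an inertia element $g\in\Gal(L/FM_\fm)$ above $\ell_0$ on which $\eta$ has order $r$. By the bound for the least prime in Chebotarev's theorem \cite{LMO}, $g$ is a Frobenius element at an unramified prime $\ell\le(2|AC|)^{O(1)}$. In particular $\ell\nmid qrAC$ and $\ell<p$.

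This prime splits completely in $F$. It lies below a prime $(\alpha)$ of $M$ such that $\alpha\equiv1\pmod\fm$ and $\zeta=\eta(\alpha)$ has order $r$. Multiplying $\alpha$ by a unit congruent to $1$ modulo $\fm$, we may assume that its logarithmic height is $O(\log\ell)$.

Let $u$ be the ratio of the eigenvalues of $\rho_\fp$ at a Frobenius element at $(\alpha)$. Then $u$ is $\ell^{\pm1}$ or a quotient of two Weil $\ell$-numbers, and $u+u^{-1}\in K$. After inverting $u$ if necessary, \eqref{eq:eta} reads $u\equiv\zeta\alpha^\theta$. Both sides have degree $O(1)$ and logarithmic height $O(\log(2|AC|))$. So they are equal when $\kappa$ is large.

Now $u^r=\alpha^{r\theta}$ lies in $M$, has absolute value $1$, and is not a unit. It therefore generates $M$ over $K$. Since $[K(u):K]\le2$, we get $u\in M$. Hence $\zeta\in M=K(\zeta_q)$, which is false.
\end{proof}

For the other two theorems we again write $N=pqr$ and $J=J_{N,t}$. We write $\varrho_\fl$ for the specialization of $\varrho_{N,\fl}$ at $t$, and $\iota$ for complex conjugation.

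\begin{lemma}\label{lem:aux}
Let $p>(2|ABC|)^\kappa$, and suppose that $\rb_\fp\simeq\rb_f$ for a CM newform $f$. Then every auxiliary prime $\ell$ divides $abc$. For $\lambda\mid\ell$ in $K_N$ and $\fl\nmid\ell$, the element $\varrho_\fl(\Frob_\lambda)$ has trace zero.
\end{lemma}

\begin{proof}
Since $\ell\equiv-1\pmod{qr}$, all primes of $K$ above $\ell$ are inert in both $K(\zeta_q)$ and $K(\zeta_r)$. By Theorem~\ref{thm:A}, their Frobenius elements have trace zero on $\rb_\fp$.

By Lemma~\ref{lem:special}(1) and the definition of an auxiliary prime, $t$ must meet some $s$ at $\ell$. As $\ell>|ABC|$, this gives $\ell\mid abc$. By Lemma~\ref{lem:special}(2), $\varrho_\fl(\Frob_\lambda)$ conjugates $\gamma_s$ to $\gamma_s^{\ell}=\gamma_s^{-1}$. Since $\gamma_s$ has odd order greater than $1$, its two eigenlines are exchanged.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Suppose that $\rb_\fp\simeq\rb_f$, and let $\mathcal L$ be a set of auxiliary primes detecting $f$. As $\mathcal L$ is non-empty, Lemma~\ref{lem:aux} and Theorem~\ref{thm:key} show that $V_\fP J$ is absolutely irreducible. By \eqref{eq:cong}, its reduction is a sum of two characters of $G_E$ with ratio $\chi_f$.

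Extend scalars and apply Ribet's lemma \cite[Proposition 2.1]{Ri}. It gives a stable lattice whose reduction is a non-split extension of these characters, in the order we choose. This yields a non-zero class in $H^1(G_E,\chi_f)$. The class lies in $H_f$, because $J$ has good reduction outside $NABC$.

Let $\Lambda$ be a prime of $E$ above $\ell\in\mathcal L$, and let $\lambda$ be the prime of $K_N$ below it. The representation $V_\fP J$ is unramified at $\Lambda$. By Lemma~\ref{lem:aux}, $\Frob_\Lambda=\Frob_\lambda^2$ acts on it as a scalar. So our class is locally trivial at every such $\Lambda$. This contradicts the choice of $\mathcal L$.
\end{proof}

\begin{remark}
The congruence $\ell\equiv-1\pmod N$ is by itself no obstacle to detection. By Theorem~\ref{thm:images} we may assume that $\chi_f$ has order greater than $5$. Then $\chi_f^2|_{G_E}\neq1$, since $\iota$ inverts $\chi_f$ and $E/K$ is abelian.

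Let $L/E$ be cut out by $\chi_f$. A non-zero class in $H_f$ restricts to a non-zero homomorphism $\phi$ on $G_L$. Its conjugate $\phi^\iota$ lies in a different eigenspace for $\Gal(L/E)$. So $\phi((g\iota)^2)=\phi(g)+\phi^\iota(g)$ is non-zero for some $g\in G_L$. By Chebotarev's theorem, $f$ is therefore detected by a finite set of primes congruent to $-1$ modulo $N$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We use an argument of Faltings--Serre type. Put $X=p^{15}$ and $d=[E:\Q]$. Under GRH there are $(1+o(1))\Li(X)/d$ primes $\ell\le X$ with $\ell\equiv-1\pmod N$, as $p\to\infty$. In particular, the hypothesis provides an auxiliary prime. Suppose that $\rb_\fp\simeq\rb_f$ for a CM newform $f$. Then Theorem~\ref{thm:key} applies, by Lemma~\ref{lem:aux}.

By GRH there is a prime $l\equiv1\pmod N$ with $l\ll p^2\log^2p$ \cite[Th\'eor\`eme 5]{Se}. Fix $\fl\mid l$, so that $\varrho_\fl$ takes values in $\mathrm{PGL}_2(\Z_l)$. Let $\mathcal R$ be the $\Z_l$-span of the lifts of $\varrho_\fl(G_E)$ to $\mathrm{GL}_2(\Z_l)$. By absolute irreducibility, it is an order of rank $4$.

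Let $w$ be a lift of $\varrho_\fl(\iota)$. The linear form $x\mapsto\operatorname{tr}(xw)$ is non-zero on $\mathcal R$. Dividing it by the largest possible power of $l$, we obtain a non-zero form $\phi$ on $\mathcal R/l\mathcal R$.

Let $\Gamma=\Gal(L/E)$ be the image of $G_E$ in $(\mathcal R/l\mathcal R)^\times/\F_l^\times$, so that $\#\Gamma\le2l^3$. Since $w$ normalizes $\mathcal R$, the extension $L/E^+$ is Galois. Choose $g_1,\dots,g_4\in\Gamma$ whose lifts span $\mathcal R/l\mathcal R$. For every $g\in\Gamma$, some $\phi(g_ig)$ is non-zero. Hence the set
\[
\Sigma=\{g\iota: g\in\Gamma,\ \phi(g)\neq0\}
\]
has density at least $1/8$ in $\Gal(L/E^+)$. It is stable under conjugation, being defined by the valuation of a trace. By Lemma~\ref{lem:aux}, no prime of $E^+$ with Frobenius in $\Sigma$ lies above an auxiliary prime.

We have $[L:\Q]\ll p^7\log^6p$, and $L$ is unramified outside $lNABC$. So $\log|\operatorname{disc}L|\ll p^7\log^7p$ \cite[Proposition 5]{Se}. By the effective Chebotarev theorem under GRH \cite[Th\'eor\`eme 4]{Se}, the number of primes of $E^+$ of norm at most $X$ with Frobenius in $\Sigma$ is at least
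\[
\tfrac18\Li(X)-O\bigl(X^{1/2}p^7\log^7p\bigr)=\bigl(\tfrac18-o(1)\bigr)\Li(X).
\]
All but $O(pX^{1/2})$ of them have degree one and do not divide $N$. These are inert in $E$, so they lie above primes $\ell\equiv-1\pmod N$. Each such $\ell$ has $d/2$ prime factors in $E^+$.

Hence a proportion at least $1/4-o(1)$ of the primes $\ell\le X$ with $\ell\equiv-1\pmod N$ are not auxiliary. For $\kappa$ large, this contradicts the hypothesis.
\end{proof}

\end{document}
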